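\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\FF}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Frob}{\mathfrak{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}
\newcommand{\Lcoh}{L^{\mathrm{coh}}}
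\newcommand{\cyc}{\mathrm{cyc}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\KTh}{K}
\DeclareMathOperator{\HF}{H}

\begin{document}

\title[The main conjecture for function fields]{A Short Proof of the Noncommutative Iwasawa Main Conjecture for Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Witte's non-commutative main conjecture for Galois representations of a function field of characteristic $p$ over adic $\Z_\ell$-algebras, both for $\ell\neq p$ and for $\ell=p$. The $S$-torsion property is obtained in one step, with no reduction to finite groups. Fitting's lemma, applied to a semilinear Frobenius, exhibits the Selmer complex as a direct summand of a perfect complex over the Iwasawa algebra of $H$.
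\end{abstract}

\maketitle

\section{Introduction}

\noindent The non-commutative main conjecture of Coates, Fukaya, Kato, Sujatha and Venjakob \cite{CFKSV}, extended to general coefficient rings in \cite{FK}, has counterparts in positive characteristic which are theorems. For \'etale coverings of varieties over finite fields they are due to Witte \cite{W:Var}, \cite{W:Unit} and Burns \cite{Burns}. In \cite{W:FF}, Witte treats function fields, allowing both the extension and the representation to ramify at points whose Euler factors are kept. We reprove the main theorem of that article, \cite[Thm.~4.4, Thm.~4.5]{W:FF}, with the same hypotheses and the same conclusions (Thm.~\ref{thm:l}, Thm.~\ref{thm:p}).

Let $K$ be a function field over a finite field of characteristic $p$ and $K_\infty/K$ an admissible extension with group $G=H\rtimes\Gamma$, where $\Gamma$ belongs to the constant $\Z_\ell$-extension. Let $T$ be a Galois representation over an adic $\Z_\ell$-algebra $\Lambda$. Neither is $G$ required to be a Lie group, nor $\Lambda$ to be commutative or noetherian. The Selmer complex is the cohomology $\RG(X,\cM)$ of a curve $X$ with coefficients in a sheaf $\cM$ built from $\Lambda[[G]]\otimes_\Lambda T$. The main conjecture has three parts:
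\begin{enumerate}
\item the Selmer complex is $S$-torsion, that is, perfect over $\Lambda[[H]]$;
\item its class is, up to sign, the boundary of an element $\cL\in\KTh_1(\Lambda[[G]]_S)$ formed from the endomorphism $1-\Frob$ of the geometric cohomology $\RG(\Xbar,\cM)$;
\item $\cL$ interpolates the $L$-functions of the twists of $T$.
\end{enumerate}
The essential part is (1). It makes $\cL$ well defined, after which (2) is formal and (3) comes from the trace formula.

Our proof of (1) runs as follows. Over $\Xbar$, the sheaf $\cM$ is induced from a sheaf of $\Lambda[[H]]$-modules. Hence
\[
\RG(\Xbar,\cM)\simeq\Lambda[[G]]\otimes_{\Lambda[[H]]}P^\bullet=P^\bullet[[z]],\qquad z=\gamma-1,
\]
where $P^\bullet$ is strictly perfect over $\Lambda[[H]]$ and $\gamma\in\Gamma$ is the image of $\Frob$. Up to the unit $\gamma$, the map $1-\Frob$ is a monic linear polynomial $z-u$, with $u$ an additive endomorphism of $P^\bullet$. Division by $z-u$ identifies its cone with the direct summand of $P^\bullet$ on which $u$ is topologically nilpotent.

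Section~\ref{sec:prelim} fixes the framework and contains the division lemma. Section~\ref{sec:selmer} proves (1), and Section~\ref{sec:mc} deduces the two theorems. We use the formal properties of the $\KTh$-groups in the statement and three classical facts on \'etale cohomology: finiteness, the projection formula and the trace formula. For $\ell=p$, the definition of $\cL$ itself involves a unit constructed in \cite{W:Unit} on the basis of \cite{EK}. We use only its two defining properties and do not simplify its construction. The functional equation and the applications in \cite{W:FF} are separate results, which we do not revisit.

The earlier proofs of (1) known to us reduce to the case of finite $H$. This is so in \cite{W:Var}, in the streamlined account \cite[\S 2.1]{W:Survey}, and in \cite{W:FF}. The proof in \cite{W:FF} has four steps. It applies a Nakayama-type criterion for $S$-torsion \cite[Prop.~4.8]{W:Var}. It compares the cohomology of $\cM$ with a limit over the finite layers of $K_\infty/K$ \cite[Prop.~3.6, Cor.~3.7]{W:FF}. It evaluates this limit by a Hochschild--Serre argument \cite[Lem.~3.17]{W:FF}. Since inertia invariants do not commute with the reduction, it also removes the badly ramified points and proves a separate torsion statement for them \cite[Lem.~3.16]{W:FF}. None of these steps occurs below, and we do not invoke the main conjectures of \cite{W:Var}, \cite{W:Unit} or \cite{Burns}.

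Several ingredients have precedents. When $u$ is topologically nilpotent, Lem.~\ref{lem:division} is an exact sequence of Schneider and Venjakob \cite[Prop.~2.2]{SV}, in the form given in \cite[Prop.~2.4]{W:Split}. For finite $H$, the cohomology groups of the Selmer complex are identified with summands of geometric cohomology groups in \cite[\S 2.1]{W:Survey} and \cite[Lem.~3.17]{W:FF}. Lem.~\ref{lem:stalks} condenses local arguments from \cite[Prop.~3.8, Lem.~3.15]{W:FF}, and the computation behind (3) is the usual one, as in \cite[\S 2.1]{W:Survey}. Our contribution is the direct proof of (1).

\section{Preliminaries}\label{sec:prelim}

\subsection{\texorpdfstring{$\KTh$}{K}-groups of Iwasawa algebras}\label{ss:K}

A ring $R$ is \emph{adic} if the rings $R/\Jac(R)^n$ are finite and $R$ is their inverse limit. A complex is \emph{strictly perfect} if it is bounded with finitely generated projective terms, and \emph{perfect} if it is quasi-isomorphic to such a complex.

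Fix a prime $\ell$, an adic $\Z_\ell$-algebra $\Lambda$ and a profinite group $G=H\rtimes\Gamma$. Here $\Gamma\cong\Z_\ell$ has a topological generator $\gamma$, and $H$ is topologically finitely generated with an open pro-$\ell$-subgroup. The rings
\[
A=\Lambda[[H]],\qquad B=\Lambda[[G]]
\]
are adic \cite[Prop.~3.2]{W:Var}. We call a perfect complex of $B$-modules \emph{$S$-torsion} if it is also perfect over $A$. The Grothendieck group of these complexes is $\KTh_0(B,S)$. The group $\KTh_1(B_S)$ is the first $\KTh$-group of the Waldhausen category of perfect complexes of $B$-modules whose weak equivalences are the maps with $S$-torsion cone. For noetherian $A$ these are the usual groups attached to the canonical Ore set $S$.

In \cite{W:FF}, perfect complexes are represented by inverse systems of complexes over the finite quotients of $B$. We replace such a system by its limit, which does not change the $\KTh$-groups \cite[Prop.~3.7, \S 4]{W:Var}. By definition, a system lies in the category $\mathbf{PDG}^{\mathrm{cont},w_H}(B)$ of \cite{W:FF} exactly if its limit is $S$-torsion.

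An endomorphism $f$ of a perfect complex $D$ with $S$-torsion cone has a class $[f\mid D]\in\KTh_1(B_S)$. This class depends only on the isomorphism class of the pair $(D,f)$ in the derived category \cite[Lem.~3.1.6]{W:PhD}. The boundary map $d\colon\KTh_1(B_S)\to\KTh_0(B,S)$ kills the image of $\KTh_1(B)$ and satisfies
\begin{equation}\label{eq:boundary}
d[f\mid D]=-[\Cone(f)]
\end{equation}
\cite[Thm.~A.5]{W:Var}.

Let $\Lambda'$ be a commutative adic $\Z_\ell$-algebra and put $\Omega=\Lambda'[[\Gamma]]$. For this ring, $S$ consists of the elements that are non-zero modulo each maximal ideal of $\Lambda'$, and the determinant identifies $\KTh_1(\Omega_S)$ with $\Omega_S^\times$. Let $\rho$ be a $\Lambda'$-$B$-bimodule, finitely generated and projective over $\Lambda'$. With the diagonal right action of $G$, the module $E_\rho=\Omega\otimes_{\Lambda'}\rho$ is an $\Omega$-$B$-bimodule. The \emph{evaluation map}
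\[
\Phi_\rho\colon\KTh_1(B_S)\to\KTh_1(\Omega_S)=\Omega_S^\times
\]
is induced by $E_\rho\Lotimes_B-$ \cite[\S 4]{W:Var}.

\subsection{Semilinear endomorphisms}

Let $\sigma$ be the automorphism $a\mapsto\gamma a\gamma^{-1}$ of $A$. An additive map $\phi$ between $A$-modules is \emph{semilinear} if $\phi(ax)=\sigma(a)\phi(x)$. A semilinear endomorphism $\phi$ of $P$ defines a $B$-linear map
\[
F_\phi\colon B\otimes_AP\to B\otimes_AP,\qquad b\otimes x\mapsto b\gamma^{-1}\otimes\phi(x).
\]

\begin{lem}\label{lem:division}
Let $\phi$ be a semilinear endomorphism of a finitely generated projective $A$-module $P$, and set
\[
P_0=\{x\in P : (\phi-1)^nx\to0\text{ as }n\to\infty\}.
\]
Then $P_0$ is a direct summand of the $A$-module $P$, the map $1-F_\phi$ is injective, and $x\mapsto1\otimes x$ induces an isomorphism of $A$-modules $P_0\cong\coker(1-F_\phi)$.
\end{lem}

\begin{proof}
Put $u=\phi-1$ and $\fr=\Jac(A)$. Since $\sigma(\fr)=\fr$, the map $u$ acts on the finite groups $P/\fr^mP$. Apply Fitting's lemma to each of them and pass to the limit. This gives a $u$-stable decomposition of compact groups $P=P_0\oplus P_1$, where $u^n\to0$ uniformly on $P_0$ and $u$ is bijective on $P_1$.

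The subgroup $P_0$ is an $A$-submodule. Indeed, with $\delta=\sigma-1$ we have $u(ax)=\sigma(a)u(x)+\delta(a)x$, whence
\[
u^n(ax)=\sum_{k=0}^n\binom nk\,\sigma^k\delta^{n-k}(a)\,u^k(x).
\]
On the finite $\ell$-group $A/\fr^m$ the automorphism $\sigma$ has $\ell$-power order, so $\delta$ is nilpotent there. For $x\in P_0$ and large $n$, every term of the sum therefore lies in $\fr^mP$.

Put $z=\gamma-1$. As a right $A$-module, $B=\prod_{i\geq0}z^iA$. Hence
\[
B\otimes_AP=P[[z]]=P_0[[z]]\oplus P_1[[z]]
\]
as abelian groups. Letting $\phi$ and $u$ act on coefficients, we have
\[
\gamma\,(1-F_\phi)=\gamma-\phi=z-u.
\]
Multiplication by $\gamma$ is bijective and commutes with $F_\phi$, so $1-F_\phi$ has the same kernel and image as $z-u$. On $P_1[[z]]$, the map $z-u$ has the inverse $-\sum_{k\geq0}z^ku^{-k-1}$. For $y=\sum z^iy_i$ and $w=\sum z^iw_i$ in $P_0[[z]]$ and $r\in P_0$, the equation $y=r+(z-u)w$ reads
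\[
r=y_0+uw_0,\qquad w_i=y_{i+1}+uw_{i+1}\quad(i\geq0).
\]
As $u^n\to0$ uniformly on $P_0$, it has exactly one solution $(r,w)$ for each $y$, given by $w_i=\sum_{k\geq0}u^ky_{i+k+1}$. So $z-u$ is injective on $P[[z]]$, and the $A$-linear map $P_0\to\coker(1-F_\phi)$ is bijective. Finally, $P\to\coker(1-F_\phi)\cong P_0$ is an $A$-linear retraction onto $P_0$.
\end{proof}

\subsection{Cohomology of adic sheaves}\label{ss:cohomology}

Let $X$ be a curve over a finite field $\FF$ of characteristic $p$, proper if $\ell=p$, and let $\Xbar$ be its base change to $\Fbar$. Let $R$ be an adic $\Z_\ell$-algebra. An \emph{adic sheaf} of $R$-modules on $X$ or $\Xbar$ is an inverse system $\cF=(\cF_\fa)$ of constructible flat \'etale sheaves of $R/\fa$-modules, indexed by the open two-sided ideals $\fa$ of $R$, with $R/\fa\otimes_R\cF_\fb=\cF_\fa$ for $\fb\subset\fa$. It suffices to give $\cF_\fa$ for the powers of $\Jac(R)$. We write $\RG$ for continuous cohomology, computed as the inverse limit of the global sections of the Godement resolutions. The following facts are standard.
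\begin{enumerate}
\item[(C1)] $\RG(\Xbar,\cF)$ is a perfect complex of $R$-modules.
\item[(C2)] Let $R'$ be an adic $\Z_\ell$-algebra and $E$ an $R'$-$R$-bimodule, finitely generated and projective over $R'$. Then the natural map
\[
E\Lotimes_R\RG(\Xbar,\cF)\to\RG(\Xbar,E\otimes_R\cF)
\]
is an isomorphism in the derived category.
\item[(C3)] For $\cF$ on $X$, the geometric Frobenius $\Frob\in\Gal(\Fbar/\FF)$ gives a distinguished triangle
\[
\RG(X,\cF)\to\RG(\Xbar,\cF)\xrightarrow{1-\Frob}\RG(\Xbar,\cF)\to\RG(X,\cF)[1].
\]
\end{enumerate}
For finite rings, (C2) is the projection formula, valid for every right $R$-module $E$ \cite[XVII, \S 5.2]{SGA4}. It bounds the Tor-dimension of $\RG(\Xbar,\cF)$. As the cohomology groups are finite, (C1) follows \cite[Rapport, \S 4; Th.~finitude, \S 1]{SGA4h}. For general $R$, one obtains a strictly perfect complex $P^\bullet$ with compatible quasi-isomorphisms $P^\bullet/\fa P^\bullet\to\RG(\Xbar,\cF_\fa)$ as in \cite[Prop.~1.6.5]{FK}, and passes to the limit. See \cite[\S 5.4--5.5, Prop.~6.1.2]{W:PhD} for this formalism and for (C3).

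\section{Selmer complexes}\label{sec:selmer}

\subsection{Notation}\label{ss:notation}

Let $C$ be a smooth, projective, geometrically connected curve over the field $\FF$ with $q$ elements, and $K$ its function field. Write $\Gal_K$ for the absolute Galois group and $K_\cyc$ for the constant $\Z_\ell$-extension. We fix an \emph{admissible extension} $K_\infty/K$. This is a Galois extension containing $K_\cyc$ and ramified at finitely many places, such that $H=\Gal(K_\infty/K_\cyc)$ is as in Section~\ref{ss:K}. Put $G=\Gal(K_\infty/K)$ and $\Gamma=\Gal(K_\cyc/K)$, choose a splitting $G=H\rtimes\Gamma$, and let $\gamma\in\Gamma$ be the image of $\Frob$.

For a closed point $v$ of $C$, let $\cI_v\subset\Gal_K$ be an inertia group and $\Frob_v$ the geometric Frobenius. The kernel and image of $\cI_v\to G$ are denoted by $\cK_v$ and $\cJ_v$. Constant extensions are unramified, so $\cJ_v\subset H$, and the inertia groups of $\Fbar K$ are the conjugates of the $\cI_v$. Everything said about $\cI_v$ below applies to each conjugate.

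A \emph{representation} over an adic ring $R$ will mean a finitely generated projective $R$-module with a continuous linear Galois action, ramified at finitely many places. Fix a representation $T$ of $\Gal_K$ over $\Lambda$. We say that $K_\infty/K$, respectively $T$, has \emph{ramification prime to $\ell$} at $v$ if the image of $\cI_v$ in $G$, respectively in $\Aut_\Lambda(T)$, has order prime to $\ell$. This image is then finite, because both groups have an open pro-$\ell$-subgroup.

Finally, fix dense open subschemes $V,W$ with $V\cup W=C$, and put $U=V\cap W$, $\Sigma_V=C-V$, $\Sigma_W=C-W$. To treat both cases at once, set
\[
(Y,X)=\begin{cases}(U,V)&\text{if $\ell\neq p$,}\\ (W,C)&\text{if $\ell=p$.}\end{cases}
\]
We work under the following hypothesis.
\begin{enumerate}
\item[(H)] At every closed point $v$ of $Y$, the extension $K_\infty/K$ has ramification prime to $\ell$ and the $\Lambda$-module $T^{\cK_v}$ is finitely generated and projective.
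\end{enumerate}

\subsection{The sheaves attached to representations}

A constructible sheaf on a curve is given by its generic stalk, its stalks at the closed points and the specialisation maps between them \cite[Ex.~II.3.16]{Milne}.

\begin{defn}\label{defn:sheaf}
Let $M$ be a representation of $\Gal_K$ over $R$ with \emph{projective stalks}, meaning that $M^{\cI_v}$ is finitely generated and projective for all closed points $v$ of $Y$. The adic sheaf $\cS(M)$ on $X$ is defined as follows: $\cS(M)_\fa$ has generic stalk $M/\fa M$, stalk $M^{\cI_v}/\fa M^{\cI_v}$ at $v\in Y$ and stalk $0$ at $v\in X-Y$. The specialisation maps are induced by $M^{\cI_v}\subset M$. Likewise, a representation of $\Gal_{\Fbar K}$ with projective stalks defines an adic sheaf on $\Xbar$.
\end{defn}

\begin{rem}
This is the sheaf written $j_{Y!}j_{K*}M$ in \cite{W:FF}, whose $\fa$-th term on $Y$ is defined as $\varprojlim_\fb R/\fa\otimes_Rj_{K*}(M/\fb M)$, with $j_K$ the inclusion of the generic point. Indeed, $\cS(M)_\fb|_Y\to j_{K*}(M/\fb M)$ is an isomorphism away from the finitely many ramified points. At these, it is a map of inverse systems of finite groups which induces the identity of $M^{\cI_v}$ in the limit. So it is an isomorphism of pro-sheaves. After tensoring with $R/\fa$, its source is eventually constant with value $\cS(M)_\fa|_Y$.
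\end{rem}

From now on, put
\[
M=B^\sharp\otimes_\Lambda T,\qquad N=A\otimes_\Lambda T\subset M.
\]
The symbol $\sharp$ indicates that $s\in\Gal_K$ acts on the first factor from the right through $s^{-1}$, so that $s(b\otimes x)=bs^{-1}\otimes sx$. The group $\Gal_{\Fbar K}$ maps into $H$. Hence $N$ is a representation of $\Gal_{\Fbar K}$ over $A$, and $M=B\otimes_AN$ as representations of this group.

\begin{lem}\label{lem:stalks}
Assume \textup{(H)} and let $v$ be a closed point of $Y$. Then $N^{\cI_v}$ is finitely generated and projective over $A$. For a right $A$-module $E$, the map
\[
E\otimes_AN^{\cI_v}\to(E\otimes_AN)^{\cI_v}
\]
is bijective under any of the following conditions:
\begin{enumerate}
\item[(a)] $E$ is a projective compact right $\Lambda$-module;
\item[(b)] $T$ has ramification prime to $\ell$ at $v$;
\item[(c)] $\ell\neq p$ and $\HF^1(\cK_v,T)$ is a projective $\Lambda$-module.
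\end{enumerate}
\end{lem}

\begin{proof}
We first check that
\begin{equation}\label{eq:invariants}
E\otimes_\Lambda T^{\cK_v}=(E\otimes_\Lambda T)^{\cK_v}.
\end{equation}
In case (a), $E$ is a direct summand of a product of copies of $\Lambda$. For such a product, both sides equal $\prod T^{\cK_v}$, since $T$ and $T^{\cK_v}$ are finitely generated and projective. In case (b), the invariants on both sides are cut out by the same averaging idempotent. In case (c), $\cK_v$ has a closed normal subgroup $\cK'$ of order prime to $\ell$ with $\cK_v/\cK'\cong\Z_\ell$. Let $\tau$ generate this quotient. By averaging, $T^{\cK'}$ is projective and $(E\otimes_\Lambda T)^{\cK'}=E\otimes_\Lambda T^{\cK'}$. The exact sequence
\[
0\to T^{\cK_v}\to T^{\cK'}\xrightarrow{\tau-1}T^{\cK'}\to\HF^1(\cK_v,T)\to0
\]
consists of projective modules, so it stays exact after tensoring with $E$. This proves \eqref{eq:invariants}.

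Let $e$ be the averaging idempotent of $\cJ_v=\cI_v/\cK_v$, acting diagonally. By \eqref{eq:invariants},
\[
(E\otimes_AN)^{\cI_v}=e(E\otimes_\Lambda T^{\cK_v})=E\otimes_Ae(A\otimes_\Lambda T^{\cK_v}).
\]
The module $E=A$ is a product of copies of $\Lambda$ and so satisfies (a). Hence $N^{\cI_v}=e(A\otimes_\Lambda T^{\cK_v})$, and both assertions follow.
\end{proof}

Taking $E=B$ in case (a) gives $M^{\cI_v}=B\otimes_AN^{\cI_v}$. Under (H) we therefore have adic sheaves $\cM=\cS(M)$ on $X$ and $\cN=\cS(N)$ on $\Xbar$, and
\begin{equation}\label{eq:induced}
\cM|_{\Xbar}=B\otimes_A\cN.
\end{equation}
The \emph{Selmer complex} is $\RG(X,\cM)$.

\subsection{The \texorpdfstring{$S$}{S}-torsion property}

\begin{prop}\label{prop:torsion}
Assume \textup{(H)}. The complex $\RG(X,\cM)$ and the cone of $1-\Frob$ on $\RG(\Xbar,\cM)$ are $S$-torsion, and
\[
d[1-\Frob\mid\RG(\Xbar,\cM)]=[\RG(X,\cM)].
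\]
\end{prop}

\begin{proof}
By (C1) and (C3), $\Cone(1-\Frob)\cong\RG(X,\cM)[1]$ is perfect over $B$. It suffices to show that it is perfect over $A$, as the formula then follows from \eqref{eq:boundary}.

For $s\in\Gal_K$, let $\bar s\in\Gamma\subset B^\times$ be its image, and twist the action on $M$ by setting
\[
s*m=\bar s\cdot s(m),\qquad\text{that is,}\qquad s*(b\otimes x)=\bar s\,b\,s^{-1}\otimes sx.
\]
The twisted action agrees with the original one on $\Gal_{\Fbar K}$, and its geometric Frobenius on $\RG(\Xbar,\cM)$ is $\gamma\Frob$. It preserves $N$, because $\bar sHs^{-1}=H$ in $G$, and it satisfies $s*(an)=\bar sa\bar s^{-1}(s*n)$ for $a\in A$ and $n\in N$. Hence it descends the sheaves $\cN_{\Jac(A)^m}$ to sheaves of abelian groups on $X$. The resulting geometric Frobenius $\phi$ of $\RG(\Xbar,\cN)$ is semilinear, and
\begin{equation}\label{eq:frobenius}
\iota\phi=\gamma\Frob\iota,
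\end{equation}
where $\iota\colon\RG(\Xbar,\cN)\to\RG(\Xbar,\cM)$ is induced by $N\subset M$.

By (C1), there is a quasi-isomorphism $\alpha\colon P^\bullet\to\RG(\Xbar,\cN)$ with $P^\bullet$ strictly perfect over $A$. A semilinear map becomes linear when $A$ acts on its target through $\sigma$. So the lifting property of bounded complexes of projectives gives a semilinear chain map $\psi\colon P^\bullet\to P^\bullet$ and a semilinear homotopy from $\alpha\psi$ to $\phi\alpha$. By \eqref{eq:induced} and (C2),
\[
\beta\colon B\otimes_AP^\bullet\to\RG(\Xbar,\cM),\qquad b\otimes x\mapsto b\,\iota\alpha(x),
\]
is a quasi-isomorphism. By \eqref{eq:frobenius}, the $A$-linear maps $\gamma^{-1}\iota\alpha\psi$ and $\Frob\iota\alpha$ are homotopic. So are their $B$-linear extensions $\beta F_\psi$ and $\Frob\beta$.

Now apply Lem.~\ref{lem:division} to $\psi$ in each degree. The differentials are continuous and commute with $\psi$, so the summands $P^i_0$ form a strictly perfect complex $P_0^\bullet$ of $A$-modules. In the derived category of $A$-modules we obtain
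\[
\Cone(1-\Frob)\cong\Cone(1-F_\psi)\cong\coker(1-F_\psi)\cong P_0^\bullet.\qedhere
\]
\end{proof}

\section{Noncommutative main conjectures}\label{sec:mc}

\subsection{\texorpdfstring{$L$}{L}-functions}

Let $\Lambda'$ be a commutative adic $\Z_\ell$-algebra and $\Omega=\Lambda'[[\Gamma]]$. Put $\Lambda'\langle t\rangle=\varprojlim_\fa(\Lambda'/\fa)[t]$, and let $\tilde S$ be the set of its elements with invertible constant term. The localisation $\Lambda'\langle t\rangle_{\tilde S}$ is a subring of $\Lambda'[[t]]$. Modulo a maximal ideal of $\Lambda'$, an element of $\tilde S$ is a non-zero polynomial, and it remains non-zero on substituting $\gamma^{-1}$ for $t$. So this substitution defines a ring homomorphism $\Lambda'\langle t\rangle_{\tilde S}\to\Omega_S$.

For an adic sheaf $\cF$ of $\Lambda'$-modules on $X$, represent $\Frob$ on $\RG(\Xbar,\cF)$ by an endomorphism $f$ of a strictly perfect complex $D^\bullet$, and set
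\begin{equation}\label{eq:Lcoh}
\Lcoh(\cF,t)=\prod_i\det(1-tf\mid D^i)^{(-1)^{i+1}}\in\Lambda'\langle t\rangle_{\tilde S}^\times.
\end{equation}
This is $\det(1-t\Frob\mid\RG(\Xbar,\cF))^{-1}$, so it does not depend on the choices. For an adic sheaf on $C$, or a compatible system of perfect complexes of sheaves on $C$, we also have the Euler product over the closed points
\[
L(\cF,t)=\prod_v\det(1-t^{\deg v}\Frob_v\mid\cF_{\bar v})^{-1}\in\Lambda'[[t]]^\times.
\]

Let $T'$ be a representation of $\Gal_K$ over $\Lambda'$ with projective stalks. We recall its $\Sigma_W$-truncated $\Sigma_V$-modified $L$-function \cite[Def.~4.1]{W:FF}.

\subsubsection*{The case $\ell\neq p$}
Let $j\colon V\to C$ be the inclusion. Then $L_{\Sigma_W,\Sigma_V}(T',t)$ is the Euler product $L(\mathrm{R}j_*\cS(T'),t)$. The complexes $\mathrm{R}j_*\cS(T')_\fa$ are constructible and of finite Tor-dimension \cite[Th.~finitude, \S 1]{SGA4h}. For such a complex on $C$, over a finite commutative ring of order prime to $p$, the trace formula equates the Euler product with the inverse determinant of $1-t\Frob$ on the cohomology of $\overline C$ \cite[Fonctions $L$ mod $\ell^n$, Thm.~2.2(a)]{SGA4h}. In the limit over $\fa$, it gives
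\begin{equation}\label{eq:trace-l}
L_{\Sigma_W,\Sigma_V}(T',t)=\Lcoh(\cS(T'),t).
\end{equation}

\subsubsection*{The case $\ell=p$}
Here $T'$ is required to be at most tamely ramified at $\Sigma_V$, and
\[
L_{\Sigma_W,\Sigma_V}(T',t)=L(\cS(T'),t)\prod_{v\in\Sigma_V}\det\bigl(1-(qt)^{\deg v}\Frob_v\mid T'^{\,\cI_v}\bigr).
\]
For any adic $\Z_p$-algebra $R$ and any adic sheaf $\cF$ of $R$-modules on $C$, let
\[
Q(\cF,t)\in\varprojlim_\fa\KTh_1((R/\fa)[t])
\]
be the element defined in \cite[Thm.~4.1]{W:Unit}. Its two defining properties give the following.
\begin{enumerate}
\item[(Q1)] For commutative $R$, the unit $\det Q(\cF,t)\in R\langle t\rangle^\times$ equals $L(\cF,t)/\Lcoh(\cF,t)$ in $R[[t]]$.
\item[(Q2)] For a bimodule $E$ as in (C2), the map on $\KTh_1$ induced by $E$ sends $Q(\cF,t)$ to $Q(E\otimes_R\cF,t)$.
\end{enumerate}
Setting $t=1$ gives an element $Q(\cF,1)$ of $\varprojlim_\fa\KTh_1(R/\fa)$, and this group is $\KTh_1(R)$ \cite[\S 1.5]{FK}. By (Q1),
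\begin{equation}\label{eq:trace-p}
\begin{split}
L_{\Sigma_W,\Sigma_V}(T',t)={}&\Lcoh(\cS(T'),t)\cdot\det Q(\cS(T'),t)\\
&\cdot\prod_{v\in\Sigma_V}\det\bigl(1-(qt)^{\deg v}\Frob_v\mid T'^{\,\cI_v}\bigr).
\end{split}
\end{equation}

In both cases, $L_{\Sigma_W,\Sigma_V}(T',t)$ lies in $\Lambda'\langle t\rangle_{\tilde S}^\times$, so that $L_{\Sigma_W,\Sigma_V}(T',\gamma^{-1})\in\Omega_S^\times$ is defined.

\subsection{The main conjecture for Galois representations}

Below, $\Lambda'$ is any commutative adic $\Z_\ell$-algebra and $\rho$ is any $\Lambda'$-$\Lambda[[G]]$-bimodule that is finitely generated and projective over $\Lambda'$. The twist of $T$ by $\rho$ is
\[
T'=T(\rho^\sharp)=\rho^\sharp\otimes_\Lambda T=\rho\otimes_BM.
\]

\begin{lem}\label{lem:evaluation}
Assume \textup{(H)}, and that $E=\rho$ satisfies one of the conditions of Lem.~\ref{lem:stalks} at each closed point of $Y$. Then $T'$ has projective stalks, and
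\begin{gather}
E_\rho\otimes_B\cM=\Omega^\sharp\otimes_{\Lambda'}\cS(T'),\label{eq:twist}\\
\Phi_\rho\bigl([1-\Frob\mid\RG(\Xbar,\cM)]^{-1}\bigr)=\Lcoh(\cS(T'),\gamma^{-1}).\label{eq:evaluation}
\end{gather}
\end{lem}

\begin{proof}
By Lem.~\ref{lem:stalks}, $T'^{\,\cI_v}=\rho\otimes_AN^{\cI_v}$ for $v\in Y$, and this is finitely generated and projective over $\Lambda'$. The definition of $E_\rho$ gives $E_\rho\otimes_BM=\Omega^\sharp\otimes_{\Lambda'}T'$. Since $A$ acts on $E_\rho=\Omega\otimes_{\Lambda'}\rho$ through $\rho$ alone, this identification restricts to
\[
E_\rho\otimes_BM^{\cI_v}=E_\rho\otimes_AN^{\cI_v}=\Omega^\sharp\otimes_{\Lambda'}T'^{\,\cI_v}.
\]
This proves \eqref{eq:twist}.

The Galois action on $\Omega^\sharp$ factors through $\Gal(\Fbar/\FF)$, with $\Frob$ acting as $\gamma^{-1}$. Two applications of (C2) give
\begin{equation}\label{eq:twisted-cohomology}
E_\rho\Lotimes_B\RG(\Xbar,\cM)\cong\RG(\Xbar,E_\rho\otimes_B\cM)\cong\Omega\Lotimes_{\Lambda'}\RG(\Xbar,\cS(T')),
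\end{equation}
under which $1\otimes\Frob$, $\Frob$ and $\gamma^{-1}\otimes\Frob$ correspond. Choose $(D^\bullet,f)$ for $\cS(T')$ as in \eqref{eq:Lcoh}. Then $\Phi_\rho([1-\Frob\mid\RG(\Xbar,\cM)])$ is the determinant of $1-\gamma^{-1}\otimes f$ on $\Omega_S\otimes_{\Lambda'}D^\bullet$. This map is invertible in each degree, because $\det(1-tf\mid D^i)\in\tilde S$. Taking the alternating product of the determinants gives \eqref{eq:evaluation}.
\end{proof}

\begin{thm}\label{thm:l}
Let $\ell\neq p$. Suppose that at every closed point $v$ of $U$ the extension $K_\infty/K$ has ramification prime to $\ell$ and $T^{\cK_v}$ is finitely generated and projective over $\Lambda$. Let $\cM=j_{U!}j_{K*}(\Lambda[[G]]^\sharp\otimes_\Lambda T)$ on $V$.
\begin{enumerate}
\item The complex $\RG(V,\cM)$ and the cone of $1-\Frob$ on $\RG(\overline V,\cM)$ are $S$-torsion.
\item The element
\[
\cL_{K_\infty/K,\Sigma_W,\Sigma_V}(T)=[1-\Frob\mid\RG(\overline V,\cM)]^{-1}\in\KTh_1(\Lambda[[G]]_S)
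\]
satisfies $d\cL_{K_\infty/K,\Sigma_W,\Sigma_V}(T)=-[\RG(V,\cM)]$.
\item Suppose that $\rho$ is projective as a compact right $\Lambda$-module, or that $\HF^1(\cK_v,T)$ is finitely generated and projective over $\Lambda$ for every closed point $v$ of $U$. Then
\[
\Phi_\rho\bigl(\cL_{K_\infty/K,\Sigma_W,\Sigma_V}(T)\bigr)=L_{\Sigma_W,\Sigma_V}(T(\rho^\sharp),\gamma^{-1}).
\]
\end{enumerate}
\end{thm}

\begin{proof}
The hypothesis is (H), so (1) and (2) follow from Prop.~\ref{prop:torsion}. The alternatives in (3) give condition (a) or (c) of Lem.~\ref{lem:stalks}. So (3) follows from \eqref{eq:evaluation} and \eqref{eq:trace-l}.
\end{proof}

\begin{thm}\label{thm:p}
Let $\ell=p$. Suppose that at every closed point $v$ of $U$ the extension $K_\infty/K$ has ramification prime to $p$ and $T^{\cK_v}$ is finitely generated and projective over $\Lambda$. Suppose also that $K_\infty/K$ and $T$ have ramification prime to $p$ at every point of $\Sigma_V$. Let $M=\Lambda[[G]]^\sharp\otimes_\Lambda T$ and $\cM=j_{W!}j_{K*}M$ on $C$.
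\begin{enumerate}
\item The complex $\RG(C,\cM)$ and the cone of $1-\Frob$ on $\RG(\overline C,\cM)$ are $S$-torsion.
\item The element
\begin{multline*}
\qquad\cL_{K_\infty/K,\Sigma_W,\Sigma_V}(T)=[1-\Frob\mid\RG(\overline C,\cM)]^{-1}\\
\cdot Q(\cM,1)\prod_{v\in\Sigma_V}[1-q^{\deg v}\Frob_v\mid M^{\cI_v}]
\end{multline*}
of $\KTh_1(\Lambda[[G]]_S)$ satisfies $d\cL_{K_\infty/K,\Sigma_W,\Sigma_V}(T)=-[\RG(C,\cM)]$.
\item Suppose that $\rho$ is projective as a compact right $\Lambda$-module, or that $T$ has ramification prime to $p$ at every closed point of $U$. Then
\[
\Phi_\rho\bigl(\cL_{K_\infty/K,\Sigma_W,\Sigma_V}(T)\bigr)=L_{\Sigma_W,\Sigma_V}(T(\rho^\sharp),\gamma^{-1}).
\]
\end{enumerate}
\end{thm}

The unit $Q(\cM,1)$ is the one written $q(M)$ in \cite{W:FF}; it is the same whether formed with $U$ or with $W$ \cite[Prop.~4.3]{W:Unit}.

\begin{proof}
We have $Y=W=U\cup\Sigma_V$. For $v\in\Sigma_V$, averaging shows that $T^{\cK_v}$ is a direct summand of $T$. So (H) holds, and Prop.~\ref{prop:torsion} gives (1). As $q\in\Jac(B)$, the map $1-q^{\deg v}\Frob_v$ is an automorphism of $M^{\cI_v}$. Thus all factors of $\cL_{K_\infty/K,\Sigma_W,\Sigma_V}(T)$ but the first come from $\KTh_1(B)$, and Prop.~\ref{prop:torsion} also gives (2).

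In (3), condition (a) or (b) of Lem.~\ref{lem:stalks} holds on $U$, and (b) holds on $\Sigma_V$. So Lem.~\ref{lem:evaluation} applies. Moreover, $T'$ is at most tamely ramified at $\Sigma_V$, since $K_\infty/K$ and $T$ are. We show that $\Phi_\rho$ sends the three factors in (2) to the three factors of \eqref{eq:trace-p} at $t=\gamma^{-1}$. For the first, this is \eqref{eq:evaluation}.

By \eqref{eq:twist}, the stalk of $E_\rho\otimes_B\cM$ at $v\in W$ is $\Omega\otimes_{\Lambda'}T'^{\,\cI_v}$, with $\Frob_v$ acting as $\gamma^{-\deg v}\otimes\Frob_v$. This settles the third factor:
\[
\Phi_\rho\bigl([1-q^{\deg v}\Frob_v\mid M^{\cI_v}]\bigr)=\det\bigl(1-(q\gamma^{-1})^{\deg v}\Frob_v\mid\Omega\otimes_{\Lambda'}T'^{\,\cI_v}\bigr).
\]
Together with \eqref{eq:twisted-cohomology}, it also shows that $L$ and $\Lcoh$ of $E_\rho\otimes_B\cM$ arise from those of $\cS(T')$ by the substitution $t\mapsto\gamma^{-1}t$. Write $g(t)=\det Q(\cS(T'),t)$. By (Q1),
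\[
\det Q(E_\rho\otimes_B\cM,t)=g(\gamma^{-1}t).
\]
Both sides lie in $\Omega\langle t\rangle\subset\Omega[[t]]$, so we may set $t=1$. By (Q2), the result is $\Phi_\rho(Q(\cM,1))=g(\gamma^{-1})$, which is the second factor.
\end{proof}

\end{document}
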